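\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bfa}{\boldsymbol{a}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\bfw}{\boldsymbol{w}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}

\begin{document}

\title{Correcting Two Deletions with Three Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gabrys and Sala constructed binary codes of length $n$ that correct two deletions with $8\log_2 n+\cO(\log_2\log_2 n)$ bits of redundancy. We give a short, self-contained proof of this result, with the smaller bound $6\log_2 n+7$. The code is defined by three of the four congruences of a code of Pi and Zhang. The proof consists of counting runs and choosing a quadratic polynomial.
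\end{abstract}

\section{Introduction}

A binary code corrects two deletions if no two of its words, all of length $n$, share a subsequence of length $n-2$. Its redundancy is $n$ minus the base-two logarithm of its size. For one deletion, Levenshtein \cite{L66} showed that the single congruence of Varshamov and Tenengolts \cite{VT65} is enough, and his proof takes a few lines. We seek an argument of the same kind for two.

A greedy choice of codewords gives redundancy $4\log_2 n+\cO(1)$, but it takes exponential time and leaves a table of exponential size. Brakensiek, Guruswami, and Zbarsky \cite{BGZ} obtained efficient codes with logarithmic redundancy. The main result of Gabrys and Sala \cite{GS} is a construction with redundancy $8\log_2 n+\cO(\log_2\log_2 n)$. Their code is given by constraints that can be checked in polynomial time, with right-hand sides selected by averaging. Its analysis involves four marker substrings, two hash functions, non-binary codes in the Hamming metric, a constrained set of words, and six deletion scenarios.

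Later work has followed two routes. The first uses explicit checksums. Sima, Raviv, and Bruck \cite{SRB} reached $7\log_2 n+o(\log_2 n)$, and Guruswami and H{\aa}stad \cite{GH} reached $4\log_2 n+\cO(\log_2\log_2 n)$, both through substantial casework. Closest to this paper, Pi and Zhang \cite{PZ} obtained $6\log_2 n+8$, even for two edits, by fixing the number of runs and three moments of the sequence of run numbers. To treat two deletions, they pass to an auxiliary pair of words whose errors are far apart and then classify the errors by their order and type. Sun and Ge \cite{SG} derived codes of this kind from a general partition of two confusable words into pieces related by bursts of deletions.

The second route hashes a word so as to separate it from all words confusable with it. Li, Gabrys, and Farnoud \cite{LGF} obtain the bound of \cite{GS} by recoloring the confusability graph with cover-free families. Their argument is also short and is much more general, but the color of a word is defined by a search through its neighbors and their neighbors. More elaborate schemes attain the leading term of the greedy bound in polynomial time \cite{BWHV,GSY}, and redundancy $3\log_2 n+\cO(\log_2\log_2 n)$ is known existentially \cite{EG}.

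Our contribution is a proof, not a new bound. We establish the result of \cite{GS} for a different code, that of \cite{PZ} with the constraint on the number of runs removed. The proof needs no hash function, auxiliary code, finite field, or constrained set of words. It never asks which symbols were deleted or from what kind of run. It also yields a systematic encoder, which \cite{GS} does not provide.

Section~\ref{sec:main} explains the idea and fixes notation. Section~\ref{sec:cons} defines the code and proves that it corrects two deletions. Section~\ref{sec:red} treats redundancy and encoding, and Section~\ref{sec:conc} closes the paper.

\section{Main Ideas and Outline}\label{sec:main}

Write $[i,k]=\{i,i+1,\ldots,k\}$ and $\bfx_{[i,k]}=(x_i,\ldots,x_k)$. For $\bfx\in\{0,1\}^n$, put $x_0=0$ and define the \emph{run numbers}
\[
r_i(\bfx)=\bigl|\{j\in[1,i]: x_j\neq x_{j-1}\}\bigr|,\qquad 0\le i\le n .
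\]
Thus $r_i(\bfx)\equiv x_i \pmod 2$, and $\bfx_{[i,k]}$ has $r_k(\bfx)-r_i(\bfx)+1$ runs. Given two words $\bfx,\bfx'$ of length $n$, set $d_i=r_i(\bfx)-r_i(\bfx')$. Then
\begin{equation}\label{eq:d}
d_0=0,\qquad |d_i-d_{i-1}|\le 1,\qquad d_i \text{ is odd if and only if } x_i\ne x_i'.
\end{equation}
Call an interval $K\subseteq[1,n]$ a \emph{slide} if there is a shift $s$ with $|s|\le 2$ such that $x_{j+s}=x'_j$ whenever $j$ and $j+s$ both lie in $K$. Exchanging the two words preserves slides and negates $s$.

Suppose that the words share a subsequence of length $n-2$. We show that three slides cover all positions where they differ, and that no slide contains both a position with $d_i=1$ and a position with $d_i=-1$. It follows that $d$ changes sign at most twice, so it cannot be orthogonal to $1$, $i$, and $i^2$ unless it vanishes.

\begin{example}
Deleting the underlined symbols from either word below leaves $10000010$. The bars separate three slides, with shifts $1$, $2$, and $1$.
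\[
\begin{array}{c|rrr|rrr|rrrr}
\bfx     & \underline{0}&1&0 & \underline{1}&0&0 & 0&0&1&0\\
\bfx'    & 1&0&0 & 0&0&\underline{1} & 0&1&0&\underline{0}\\ \hline
r(\bfx)  & 0&1&2 & 3&4&4 & 4&4&5&6\\
r(\bfx') & 1&2&2 & 2&2&3 & 4&5&6&6\\ \hline
d        & -1&-1&0 & 1&2&1 & 0&-1&-1&0
\end{array}
\]
Here $\sum d_i=\sum i\,d_i=0$, while $\sum i^2d_i=-48$.
\end{example}

Much of this plan is inherited. Sums of run numbers go back to Levenshtein's code for two adjacent deletions \cite{L67} and are central in \cite{GH}. Playing moments against sign changes is the method of \cite{SRB,SB}, applied to run numbers in \cite{PZ}. Cutting the pair into shifted pieces is the idea of \cite{SG}, and Claim~\ref{cl:cover} below is a direct form of its two-deletion case. The simplification comes from examining only the positions where $d_i=\pm1$. By parity the words differ there, so the stretches on which they agree can be ignored. A single count of runs (Claim~\ref{cl:sign}) then replaces the classification of errors, and deletions that are adjacent or at the ends of the word need no special treatment.

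\section{Construction}\label{sec:cons}

Let $n\ge 3$. Define the \emph{syndrome} $\sigma(\bfx)=(\sigma_0(\bfx),\sigma_1(\bfx),\sigma_2(\bfx))$ by
\[
\sigma_k(\bfx)=\Bigl(\sum_{i=1}^n i^k\,r_i(\bfx)\Bigr)\bmod 5n^{k+1},\qquad k=0,1,2 .
\]
For each triple of residues $\bfa$, the code is
\[
\cC(n,\bfa)=\bigl\{\bfx\in\{0,1\}^n:\ \sigma(\bfx)=\bfa\bigr\}.
\]
Throughout this section, $\bfx$ and $\bfx'$ are words of length $n$ with a common subsequence $\bfy$ of length $n-2$. We prove the two facts about slides first, and then the theorem.

\begin{claim}\label{cl:cover}
The positions where $\bfx$ and $\bfx'$ differ are covered by at most three slides.
\end{claim}

\begin{IEEEproof}
Let $\bfy$ arise by deleting positions $p<q$ of $\bfx$, and also by deleting positions $p'<q'$ of $\bfx'$. By symmetry, assume $p\le p'$. We have
\[
x_j=y_j\ \ (j<p),\qquad x_j=y_{j-1}\ \ (p<j<q),\qquad x_j=y_{j-2}\ \ (j>q),
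\]
and likewise for $\bfx'$. Everything below is read off from these identities.
\begin{enumerate}
\item If $p'<q$, the words agree outside $[p,p']$ and the closed interval with endpoints $q$ and $q'$. The first interval is a slide with shift $1$. The second is a slide with shift $1$ if $q\le q'$, and with shift $-1$ otherwise.
\item If $q\le p'$, the words agree outside $[p,q']$. This interval is the union of $[p,q-1]$, $[q,p']$, and $[p'+1,q']$, which are slides with shifts $1$, $2$, and $1$.
\end{enumerate}
\end{IEEEproof}

\begin{claim}\label{cl:sign}
No slide contains positions $i<k$ with $\{d_i,d_k\}=\{1,-1\}$.
\end{claim}

\begin{IEEEproof}
Suppose one does, with shift $s\ge0$ by symmetry. By (\ref{eq:d}), we have $k\ge i+2$, $x_i\ne x_i'$, and $x_k\ne x_k'$. We can therefore write
\[
\bfx_{[i,k]}=\bfu\bfw,\qquad \bfx'_{[i,k]}=\bfw\bfv,
\]
where $\bfw$ is nonempty and $\bfu,\bfv$ have length $s\le2$. Since $|d_k-d_i|=2$, one of these substrings has two more runs than the other, and hence at least two more than $\bfw$. Adding at most two bits at one end of $\bfw$ creates two runs only if the bit at that end is flipped twice, that is, restored. So either $\bfu\bfw$ begins with the first bit of $\bfw$, which gives $x_i=x_i'$, or $\bfw\bfv$ ends with the last bit of $\bfw$, which gives $x_k=x_k'$. Both are impossible.
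\end{IEEEproof}

\begin{theorem}\label{thm:main}
For every $\bfa$, the code $\cC(n,\bfa)$ corrects two deletions.
\end{theorem}

\begin{IEEEproof}
Suppose that $\bfx\ne\bfx'$ and $\sigma(\bfx)=\sigma(\bfx')$. For $i\ge2$, both $\bfx_{[1,i]}$ and $\bfx'_{[1,i]}$ arise from $\bfy_{[1,i-2]}$ by two insertions, and each insertion adds between zero and two changes of symbol. Hence $|d_i|\le4$ for all $i$, and $|\sum_i i^kd_i|<5n^{k+1}$. The three congruences thus give $\sum_i i^kd_i=0$ for $k=0,1,2$, so that
\begin{equation}\label{eq:orth}
\sum_{i=1}^n P(i)\,d_i=0\qquad\text{for every polynomial $P$ of degree at most $2$.}
\end{equation}

Let $i_1$ be the first position where $d$ is nonzero. For as long as possible, let $i_{j+1}$ be the first position after $i_j$ where $d$ has the sign opposite to that of $d_{i_j}$. This produces $i_1<\cdots<i_m$. By (\ref{eq:d}), the values $d_{i_j}$ are alternately $1$ and $-1$ (in some order), and the words differ at each $i_j$. A slide containing two of these positions would contain two consecutive ones, contrary to Claim~\ref{cl:sign}. Hence $m\le3$ by Claim~\ref{cl:cover}. The polynomial
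\[
P(i)=d_{i_1}\prod_{j=2}^{m}\bigl(i_j-\tfrac12-i\bigr)
\]
has degree at most $2$ and changes sign exactly when $d$ does. Thus $P(i)\,d_i\ge0$ for all $i$, with strict inequality at $i_1$. This contradicts (\ref{eq:orth}).
\end{IEEEproof}

\section{Redundancy and Encoding}\label{sec:red}

The syndrome takes at most $125n^6$ values, so averaging gives an $\bfa$ with $|\cC(n,\bfa)|\ge 2^n/(125n^6)$. To decode, insert two bits into $\bfy$ in all $\cO(n^2)$ ways and keep the word with syndrome $\bfa$, which is unique by Theorem~\ref{thm:main}. A syndrome costs $\cO(n)$ arithmetic operations on integers of $\cO(\log_2 n)$ bits. This proves the result of \cite{GS}, in the following stronger form.

\begin{corollary}\label{cor:red}
For every $n\ge3$, some $\cC(n,\bfa)$ corrects two deletions with redundancy less than $6\log_2 n+7$. Membership can be tested with $\cO(n)$ operations, and decoding takes $\cO(n^3)$ operations.
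\end{corollary}

As in \cite{GS}, the parameter $\bfa$ comes from averaging. The standard device of appending a protected syndrome \cite{BGZ,GH} removes this choice and supplies an encoder.

\begin{corollary}\label{cor:enc}
There is a systematic code for $n$-bit messages that corrects two deletions with $6\log_2 n+\cO(\log_2\log_2 n)$ redundant bits. Encoding takes $\cO(n)$ operations and decoding takes $\cO(n^3)$.
\end{corollary}

\begin{IEEEproof}
Write the syndrome of a word of length $m$ as a word of length $\ell(m)=\lceil\log_2(125m^6)\rceil$. Transmit $\bfx$, then $\sigma(\bfx)$, then $\sigma(\sigma(\bfx))$ with each bit repeated three times. The redundancy is $\ell(n)+3\ell(\ell(n))$.

Two deletions move each surviving bit at most two places to the left. So if a block was sent in positions $[i,k]$, the bits received in positions $[i,k-2]$ form a subsequence of that block. Applied to each triple, this recovers $\sigma(\sigma(\bfx))$. Applied to the second block, it lets the decoder above recover $\sigma(\bfx)$. Applied to the first block, it lets the same decoder recover $\bfx$.
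\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

The run numbers of two words that are confusable under two deletions cross at most twice, so three moments tell the words apart. This gives the result of Gabrys and Sala directly, with $6$ in place of $8$.

The proof of Claim~\ref{cl:sign} uses both the binary alphabet and the bound $|s|\le2$, so it does not carry over to three deletions. It would be interesting to find a replacement for the run numbers that does. Another question is whether an equally short argument can reach the redundancy $4\log_2 n+\cO(\log_2\log_2 n)$ of \cite{GH} with explicit checksums.

\end{document}
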